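\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}
\title{On Sharifi's map at a trivial zero: a short proof}
\author{Claude}
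\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an exceptional primitive even Dirichlet character of conductor $Np$. Shih and Wang proved that Sharifi's map $\varpi_\theta$ becomes an isomorphism at the prime $\p$ of the Iwasawa algebra given by the trivial zero. We give a short proof that needs no deformation rings, congruence modules or $p$-adic $L$-functions. A single lemma on cocycles bounds both the source and the target, and the map is evaluated on an explicit closed cycle.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

The purpose of this paper is to simplify the proof of a theorem of Shih--Wang \cite{SW} on Sharifi's conjecture. We first fix notation. Let $N\geq 1$, and let $p\geq5$ be a prime with $p\nmid N\phi(N)$. Embed $\ol\Q$ in $\C$ and in $\ol\Q_p$, put $\zeta_M=e^{2\pi i/M}$, and write $\kappa$ and $\omega$ for the $p$-adic cyclotomic and Teichm\"uller characters. Superscripts $\pm$ denote eigenspaces of complex conjugation. Put
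\[
H=\varprojlim_r H^1_{\et}(X_1(Np^r)_{/\ol\Q},\Z_p)^{\ord},\qquad
S=\varprojlim_r H^2(\Z[\zeta_{Np^r},\tfrac1p],\Z_p(2))^+ .
\]
Our conventions are those of \cite{FK,SW}. Thus level structures are embeddings of $\Z/Np^r\Z$, the ordinary part is taken for $U_p^*$, and $H$ is a module over the algebra $\fh^*$ of dual Hecke operators. The Eisenstein ideal $I^*\subset\fh^*$ has generators $T_q^*-1-q\langle q\rangle^{-1}$ for primes $q\nmid Np$ and $U_q^*-1$ for primes $q\mid Np$.

An element $\sigma_j$ of $\cG=\Gal(\Q(\zeta_{Np^\infty})/\Q)=(\Z/Np\Z)^\times\times(1+p\Z_p)$ acts naturally on $S$, and we let it act on $H(1)$ as the diamond operator $\langle j\rangle$. Both become modules over $\Lambda=\Z_p[[\cG]]$. Let $\theta$ be a primitive even character of conductor $Np$, let $\cO=\Z_p[\theta]$, and let $e_\theta\in\cO[(\Z/Np\Z)^\times]$ be the idempotent of $\theta$. For a $\Lambda$-module $A$, put $A_\theta=e_\theta(A\otimes_{\Z_p}\cO)$. Sharifi \cite{Sha} defined a map from modular symbols to cup products of cyclotomic units. By a theorem of Fukaya--Kato \cite{FK}, it induces a $\Lambda_\theta$-linear map
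\[
\varpi_\theta\colon P:=H^-_\theta(1)/I^*_\theta H^-_\theta(1)\longrightarrow S_\theta .
\]
The conjecture that it is surjective goes back to McCallum--Sharifi \cite{MS}, and Sharifi conjectures that it is bijective (see \cite{Sha}, and \cite{Sha26} for the general formulation).

From now on $\theta$ is \emph{exceptional}: the odd character $\chi=\theta\omega^{-1}$ has conductor $N$ and satisfies $\chi(p)=1$. Let $\gamma\in\cG$ be the element $1+p$ of $1+p\Z_p$. The trivial zero of the Kubota--Leopoldt $p$-adic $L$-function corresponds to the prime
\[
\p=(\gamma-\kappa(\gamma))=\ker(\chi\kappa\colon\Lambda_\theta\to\cO),
\]
whose residue field is $k=\cO[1/p]$. We prove the following result under its original hypotheses.

\begin{thm}[{Shih--Wang \cite[Theorem~1.2]{SW}}]\label{main}
Let $p\geq 5$ with $p\nmid N\phi(N)$, and let $\theta$ be an exceptional primitive even character of conductor $Np$. Then
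\[
\varpi_{\theta,\p}\colon H^-_{\theta,\p}(1)/I^*_{\theta,\p}H^-_{\theta,\p}(1)\longrightarrow S_{\theta,\p}
\]
is an isomorphism of one-dimensional $k$-vector spaces.
\end{thm}

The proof in \cite{SW} draws on three substantial results. The first is the theorem of Betina--Dimitrov--Pozzi \cite{BDP} that the cuspidal eigencurve is \'etale over weight space at the relevant weight one point, which is proved by identifying its local ring with a deformation ring. The second is the determination of Eisenstein congruence modules by Ohta \cite{Oht} and Lafferty \cite{Laf}, which is used to compute $\fh^*_\theta/I^*_\theta$ and to control a Drinfeld--Manin modification of cohomology. The third is the theorem of Ferrero--Greenberg \cite{FG} that the trivial zero is simple. The later work of Maksoud \cite{Mak} on the integral Hecke algebra and of Polo--Rivero \cite{PR} on weight one $p$-adic $L$-functions also takes \cite{BDP} as an input, and we know of no other proof of Theorem~\ref{main}.

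We use none of these three results. Beyond the construction of $\varpi_\theta$, our tools are class field theory, the basic properties of Hida's Galois representation, Brumer's theorem on $p$-adic logarithms, a classical explicit reciprocity law, and the fact that $L(0,\chi)\ne0$. The earlier proof relies on all of these as well, directly or through its references. The argument has three steps.
\begin{enumerate}
\item The local invariant at one place above $p$ embeds $S_{\theta,\p}$ in $k$ (Proposition~\ref{target}). This follows at once from a lemma on cocycles (Lemma~\ref{cocycle}).
\item The module $P_\p$ is a quotient of $k$ (Proposition~\ref{source}). The same lemma and the vanishing of three $2\times2$ minors show that $U_p^*-1$ generates the maximal ideal of the local Hecke algebra. As $U_p^*-1$ lies in $I^*$, we need to know neither the index of $I^*$ nor the ramification over $\Lambda_\theta$.
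\item The $\theta$-part of $\sum_j\{j/p\ell,\,j/\ell\}$, for a prime $\ell\mid N$, is a closed cycle at every level, and its image has non-zero local invariant (Proposition~\ref{value}).
\end{enumerate}

Several ideas are borrowed. The plan of comparing dimensions, and of detecting surjectivity by the Hilbert symbol of $\ell$ and $1-\zeta_{Np^r}$, is that of \cite{SW}; our cycle is a variant of their element $(1-U_\ell^*)\{0,\infty\}$. Lemma~\ref{cocycle} is a form of the non-vanishing of Gross's $\mathcal L$-invariant \cite{Gro}, and step (1) is in substance a theorem of Greenberg \cite{Gre}. The assertion about $U_p^*-1$ can also be read off from \cite{BDP}. Our direct proof of it combines the treatment of off-diagonal matrix entries by Bella\"iche--Chenevier \cite{BC} with the use of ordinarity in the proofs of the Gross--Stark conjecture \cite{DDP,DKV}. Related matrix arguments at weight one Eisenstein points occur in \cite{BDS,Mak}. The further results of \cite{SW}, on the cup product with $p$ and on the splitting of the residual representation, are not needed and are not treated here.

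\subsection{Outline}
Section~\ref{sec:2} recalls the definition of $\varpi_\theta$. Steps (1) and (2) are carried out in Section~\ref{sec:3}. Section~\ref{sec:4} contains step (3) and ends with the proof of Theorem~\ref{main}.

\section{Sharifi's map}\label{sec:2}

This section records the facts that enter into the definition of $\varpi_\theta$. Let $r\geq1$ and $M=Np^r$. Poincar\'e duality identifies $H^1_{\et}(X_1(M)_{/\ol\Q},\Z_p)^-(1)$ with $H_1(X_1(M)(\C),\Z_p)^+$, and the transition maps defining $H$ with push-forward of cycles. We view $H_1(X_1(M)(\C),\Z_p)$ as the kernel of the boundary map on homology relative to the cusps. In the latter group, $\{x,x'\}$ denotes the class of a path from $x$ to $x'$, for $x,x'\in\mathbb P^1(\Q)$.

For integers with $ud-vc=1$, the adjusted Manin symbol $[u,v]=\{\frac{-v}{dM},\frac{-u}{cM}\}$ depends only on $u,v$ modulo $M$. On the span of the $[u,v]^+$ with $u,v\not\equiv0\pmod M$, which contains $H_1(X_1(M)(\C),\Z_p)^+$, there is a homomorphism
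\[
\wt\varpi_r\colon [u,v]^+\longmapsto(1-\zeta_M^u,1-\zeta_M^v)^+\in H^2(\Z[\zeta_M,\tfrac1{Np}],\Z_p(2))^+
\]
with $\wt\varpi_r\circ\langle j\rangle=\sigma_j\circ\wt\varpi_r$ \cite[Proposition~5.7]{Sha}. Here $(\ ,\ )$ is the cup product of Kummer classes. Taking $(v,c,d)=(1,-1,0)$ gives the only case that we shall evaluate:
\begin{equation}\label{eq:varpi}
\wt\varpi_r(\{\infty,u/M\}^+)=(1-\zeta_M^u,1-\zeta_M)^+\qquad(M\nmid u).
\end{equation}

The restriction $\varpi_r$ of $\wt\varpi_r$ to $H_1(X_1(M)(\C),\Z_p)^+$ factors through the quotient by the Eisenstein ideal, takes values in the subgroup $H^2(\Z[\zeta_M,\frac1p],\Z_p(2))^+$, and is compatible with change of $r$ \cite[Sections~5.2 and~5.3]{FK}. In particular $\varpi_r\circ U_p^*=\varpi_r$, so $\varpi_r$ takes the same value on a class and on its ordinary projection. The map $\varpi_\theta$ is the $\theta$-part of the limit of the $\varpi_r$.

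\section{Bounds for the target and the source}\label{sec:3}

We prove the lemma on cocycles in Section~\ref{sec:31}, and apply it to $S_{\theta,\p}$ in Section~\ref{sec:32} and to $P_\p$ in Section~\ref{sec:33}. Fix two elements of $G_{\Q_p}\subset G_\Q$: an inertia element $\tau$ with $\kappa(\tau)=1+p$, and an arithmetic Frobenius lift $\Phi$ with $\kappa(\Phi)=1$. Under local reciprocity they correspond to $(1+p)^{-1}$ and $p$. Note that $\tau$ maps to $\gamma\in\cG$, and that $\chi$ is trivial on $G_{\Q_p}$.

\subsection{Cocycles}\label{sec:31}
We normalize $\log_p$ by $\log_p(p)=0$. Brumer's theorem \cite{Bru} states that $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\ol\Q$.

\begin{lemma}\label{cocycle}
Let $\psi\in\{\chi,\chi^{-1}\}$, and let $z\colon G_\Q\to k(\psi)$ be a continuous cocycle. If $z(\tau)=0$ or $z(\Phi)=0$, then $z$ is a coboundary.
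\end{lemma}

\begin{proof}
Let $F$ be the CM field cut out by $\chi$. The prime $p$ splits completely in $F$; let $v$ be the place given by $\ol\Q\subset\ol\Q_p$. By class field theory, $z|_{G_F}$ is a continuous homomorphism $h\colon\mathbb A_F^\times/F^\times\to k$ with $h\circ\sigma=\psi(\sigma)h$ for $\sigma\in\Gal(F/\Q)$. Restriction to $G_F$ is injective on $H^1$, so it suffices to show that $h=0$.

By continuity, $h$ is trivial at the infinite places and on the local units away from $p$. Write its component on $F_v^\times=\Q_p^\times$ as $h_v=s\log_p+t\ord_p$. The hypothesis says that $s=0$ or $t=0$. Let $u\in F$ generate the ideal $v^n$ for some $n\geq1$. Then
\[
0=h(u)=\sum_{\sigma}\psi(\sigma)h_v(\sigma^{-1}u)=tn+s\sum_{\sigma\in\mathcal R}\psi(\sigma)\log_p\big(\sigma^{-1}(u/\bar u)\big),
\]
where $\mathcal R$ represents $\Gal(F/\Q)$ modulo complex conjugation. The divisors of $p$ and of the $\sigma^{-1}(u/\bar u)$, $\sigma\in\mathcal R$, are linearly independent. Since $\log_p$ has kernel $p^\Z\mu_{p-1}$ on $\Q_p^\times$, the logarithms in the last sum are linearly independent over $\Q$, and the sum is non-zero by Brumer's theorem. Hence $s=t=0$. So $h$ is trivial at all places above $p$ and factors through the finite class group of $F$. Thus $h=0$.
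\end{proof}

\subsection{Galois cohomology at $\p$}\label{sec:32}
Write $\zeta_{Np^r}=\eta_r\xi_r$ with $\eta_r$ of order $N$ and $\xi_r$ of order $p^r$, and put $K_r=\Q_p(\zeta_{Np^r})$. Restriction and the invariant map of local class field theory give
\[
\lambda_r\colon H^2(\Z[\zeta_{Np^r},\tfrac1{Np}],\Z_p(2))\to H^2(K_r,\mu_{p^r}^{\otimes2})\cong\mu_{p^r}\cong\Z/p^r\Z,
\]
where the last map sends $\xi_r$ to $1$. On cup products, $\lambda_r$ is the exponent of the Hilbert symbol of $K_r$. For $j$ in the inertia subgroup $\Z_p^\times$ of $\cG$, we have
\begin{equation}\label{eq:inertia}
\lambda_r\circ\sigma_j=j\lambda_r .
\end{equation}
The $\lambda_r$ are compatible with corestriction. Extending them $\cO$-linearly and passing to the limit, we get a $\Lambda_\theta$-linear map $\lambda\colon S_\theta\to\cO=\Lambda_\theta/\p$.

\begin{prop}\label{target}
The map $\lambda_\p\colon S_{\theta,\p}\to k$ is injective.
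\end{prop}

\begin{proof}
Let $X'$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $L=\Q(\zeta_{Np^\infty})$ in which the places above $p$ split completely. It is a finitely generated $\Lambda$-module. Kummer theory and class field theory give the standard exact sequence
\[
0\to X'(1)\to\varprojlim_rH^2(\Z[\zeta_{Np^r},\tfrac1p],\Z_p(2))\to\bigoplus_{w\mid p}\Z_p(1),
\]
whose last map consists of the local invariants (see \cite[Proposition~8.3.11]{NSW} and the proof of \cite[Lemma~2.1]{Sha}). The group $(\Z/N\Z)^\times$ permutes the places $w$ transitively and acts on $S_\theta$ by scalars. Therefore $\ker\lambda=X'(1)_\theta$.

Suppose that $X'(1)_{\theta,\p}\neq0$. By Nakayama's lemma, $X'(1)_\theta/\p X'(1)_\theta$ has positive $\cO$-rank, so there is a non-zero continuous $\cG$-homomorphism $X'\to\cO(\chi)$. View it as a homomorphism on $G_L$. We have $H^2(\cG,\cO(\chi))=0$, because complex conjugation is central in $\cG$ and acts by $-1$. By inflation--restriction, our homomorphism extends to a cocycle $z$ on $G_\Q$, which is not a coboundary since $z|_{G_L}\ne0$. But $\Phi^{\phi(N)}$ lies in a decomposition group of $G_L$ above $p$, so $\phi(N)z(\Phi)=z(\Phi^{\phi(N)})=0$. This contradicts Lemma~\ref{cocycle}.
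\end{proof}

\subsection{Ordinary cohomology at $\p$}\label{sec:33}
Put $V=H_\theta(1)$, so that $P=V^+/I^*_\theta V^+$. Let $\ft\subset\fh^*_\theta$ be the $\Lambda_\theta$-subalgebra generated by $U=U_p^*$ and the $T_q^*$ for $q\nmid Np$. With $Q$ the fraction field of $\Lambda_\theta$, put $\cK=\ft\otimes_{\Lambda_\theta}Q$ and $W=V\otimes_{\Lambda_\theta}Q$. We use the following standard facts from Hida theory; see \cite[Sections~1--3]{Hid} and \cite[Theorems~2.2.1 and~2.2.2]{Wil}, and \cite[Section~1]{FK} for the present normalization.
\begin{itemize}
\item[(H1)] $V$ is free of finite rank over $\Lambda_\theta$, the ring $\cK$ is a finite product of fields, and $W$ is free of rank two over $\cK$.
\item[(H2)] $G_\Q$ acts continuously on $V$. The action is unramified at $q\nmid Np$, where an arithmetic Frobenius has trace $T_q^*$ and determinant $q\langle q\rangle^{-1}$ on $W$. Over each factor of $\cK$, the representation $W$ is irreducible.
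\item[(H3)] As a $\cK[G_{\Q_p}]$-module, $W$ has an unramified quotient, free of rank one over $\cK$, on which $\Phi$ acts by $U$.
\end{itemize}
These facts are usually stated with $\fh^*_\theta$ in place of $\ft$, but the two algebras give the same $\cK$. Indeed, as $\theta$ has conductor $Np$, Hida's control theorem identifies $(\fh^*_\theta/(\gamma-1))[1/p]$ with the Hecke algebra of a space spanned by weight two newforms of level $Np$. By strong multiplicity one, $\ft[1/p]$ maps onto this algebra. So $\ft$ and $\fh^*_\theta$ have the same localization at $(\gamma-1)$, by Nakayama's lemma.

\begin{prop}\label{source}
The $\Lambda_{\theta,\p}$-module $P_\p$ is a quotient of $k$.
\end{prop}

\begin{proof}
We may assume that $P_\p\neq0$. Let $\fP\subset\ft$ be the ideal generated by
\begin{equation}\label{eq:generators}
\gamma-\kappa(\gamma),\qquad U-1,\qquad T_q^*-1-\chi^{-1}(q)\quad(q\nmid Np).
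\end{equation}
As $q\langle q\rangle^{-1}\equiv\chi^{-1}(q)\pmod\p$, this ideal kills the non-zero $k$-vector space $P_\p/\p P_\p$. Hence the surjection $\cO\to\ft/\fP$ is bijective, and $R=\ft_\fP$ is a noetherian local ring with residue field $k$. Let $\fm$ be its maximal ideal. Every element of $\ft$ acts on $P$ as a scalar in $\Lambda_\theta$, so $P_\p=P_\fP$. The main point is to show that $\fm=(U-1)R$.

Complex conjugation $\iota$ has determinant $-1$ on $W$. Choose a $\cK$-basis $e^+,e^-$ of $W$ with $e^\pm\in V^\pm$, and write the action of $G_\Q$ as
\[
\rho(g)=\begin{pmatrix}a(g)&b(g)\\c(g)&d(g)\end{pmatrix}.
\]
Each entry is a continuous map to a finitely generated $\Lambda_\theta$-submodule of $\cK$. By (H2) and Chebotarev's theorem, $\tr\rho$ takes values in $\ft$ and is congruent to $1+\chi^{-1}$ modulo $\fP$. The entries $a(g),d(g)$ are $\frac12(\tr\rho(g)\pm\tr\rho(g\iota))$, so they lie in $\ft$, and
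\[
a\equiv1,\qquad d\equiv\chi^{-1}\pmod\fP .
\]
Let $B$ and $C$ be the $R$-submodules of $\cK_\fP$ generated by the values of $b$ and of $c$, respectively. They are finitely generated.

\smallskip
\emph{Generators of $B$ and $C$.} We claim that
\begin{equation}\label{eq:BC}
B=Rb(\tau)=Rb(\Phi),\qquad C=Rc(\tau)=Rc(\Phi).
\end{equation}
Let $g_0\in\{\tau,\Phi\}$. If $B\neq Rb(g_0)$, there is an $R$-linear surjection $f\colon B\to k$ killing $b(g_0)$. The relation $b(gg')=a(g)b(g')+b(g)d(g')$ shows that $z=\chi\cdot(f\circ b)$ is a non-zero continuous cocycle with values in $k(\chi)$. As $z(g_0)=0$, Lemma~\ref{cocycle} makes $z$ a multiple of $\chi-1$. This is impossible, since $z(\iota)=0$ and $\chi(\iota)=-1$. For $C$, argue in the same way with the cocycle $f\circ c$, which has values in $k(\chi^{-1})$. This proves \eqref{eq:BC}. By irreducibility, neither $B$ nor $C$ vanishes in any factor of $\cK_\fP$. So $b(\Phi)$ and $c(\Phi)$ are units of $\cK_\fP$.

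\smallskip
\emph{Three minors.} By (H3), the columns of $\rho(\tau)-1$ and of $\rho(\Phi)-U$ all lie in one free $\cK$-module of rank one. Any two of them therefore have determinant zero:
\begin{align*}
b(\Phi)\,c(\Phi)&=(a(\Phi)-U)(d(\Phi)-U),\\
(a(\tau)-1)\,c(\Phi)&=(a(\Phi)-U)\,c(\tau),\\
(d(\tau)-1)\,b(\Phi)&=(d(\Phi)-U)\,b(\tau).
\end{align*}
Since $\chi(p)=1$, both $a(\Phi)-U$ and $d(\Phi)-U$ lie in $\fm$. In view of \eqref{eq:BC}, the three identities give
\begin{equation}\label{eq:minors}
BC\subset\fm^2,\qquad a(\tau)-1\in(a(\Phi)-U)R,\qquad d(\tau)-1\in(d(\Phi)-U)R.
\end{equation}

\smallskip
\emph{The maximal ideal.} Put $\fn=(U-1)R+\fm^2$. As $a$ and $d$ are multiplicative modulo $BC$, the maps $a-1$ and $\chi d-1$ induce continuous homomorphisms from $G_\Q$ to the $k$-vector space $\fm/\fm^2$. By the Kronecker--Weber theorem, each is $\log_p\kappa$ times a fixed vector. So they vanish at $\Phi$, which shows that $a(\Phi)-U$ and $d(\Phi)-U$ lie in $\fn$. By \eqref{eq:minors}, the two homomorphisms then vanish at $\tau$ modulo $\fn$. Since $\log_p\kappa(\tau)\neq0$, they vanish identically modulo $\fn$. Thus
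\[
\tr\rho\equiv1+\chi^{-1},\qquad \kappa(\gamma)\gamma^{-1}=\det\rho(\tau)\equiv1\pmod\fn,
\]
and $\fn$ contains all the elements \eqref{eq:generators}. Hence $\fm=\fn$, and $\fm=(U-1)R$ by Nakayama's lemma.

\smallskip
The ring $R$ is torsion-free over $\Lambda_\theta$, so its principal maximal ideal is not nilpotent. It is therefore a discrete valuation ring, with fraction field $\cK_\fP$. The finitely generated submodule $V^+_\fP$ of $\cK_\fP e^+$ is then free of rank one. Finally, $U-1\in I^*_\theta$, so $P_\p=P_\fP$ is a quotient of $V^+_\fP/(U-1)V^+_\fP\cong k$.
\end{proof}

\section{Non-vanishing of $\varpi_{\theta,\p}$}\label{sec:4}

It remains to find one element on which $\lambda\circ\varpi_\theta$ is non-zero. Fix a prime $\ell\mid N$; there is one because $\chi$ is odd. At level $M=Np^r$, put
\[
y_r=\sum_{j\in(\Z/p\ell\Z)^\times}\Big\{\frac j{p\ell},\frac j\ell\Big\}
=(p-1)\sum_{j\in(\Z/\ell\Z)^\times}\Big\{\infty,\frac j\ell\Big\}-\sum_{j\in(\Z/p\ell\Z)^\times}\Big\{\infty,\frac j{p\ell}\Big\}.
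\]
The class $\{\infty,x\}$ depends only on $x$ modulo $\Z$, and complex conjugation sends it to $\{\infty,-x\}$. So $y_r$ is well defined and $y_r=y_r^+$.

\begin{lemma}\label{cycle}
The class $e_\theta y_r$ has boundary zero, and
\[
\varpi_r(e_\theta y_r)=e_\theta(\ell^{p-1},1-\zeta_M).
\]
\end{lemma}

\begin{proof}
The boundary of $y_r$ is $(p-1)D_\ell-D_{p\ell}$, where $D_m$ is the sum of the cusps $j/m$ over $j\in(\Z/m\Z)^\times$. As $\chi$ has conductor $N$, there is an integer $n$ prime to $M$ with $n\equiv1\pmod{M/\ell}$ and $\theta(n)=\chi(n)\neq1$. Let $nn'\equiv1\pmod M$. One of the operators $\langle n\rangle^{\pm1}$ acts on cusps through a matrix in $\mathrm{SL}_2(\Z)$ congruent to $\mathrm{diag}(n',n)$ modulo $M$. For $m\in\{\ell,p\ell\}$ we have $nm\equiv m\pmod M$, so this matrix sends the cusp $j/m$ to the cusp $n'j/m$. Thus $\langle n\rangle$ fixes $D_m$, which forces $e_\theta D_m=0$.

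The formula follows from \eqref{eq:varpi}, because $\prod_{j\in(\Z/m\Z)^\times}(1-\zeta_m^j)$ equals $\ell$ for $m=\ell$ and equals $1$ for $m=p\ell$.
\end{proof}

The paths defining $y_r$ do not depend on $r$. So the ordinary projections of the $e_\theta y_r$ are compatible and define an element $y\in H^-_\theta(1)$.

To evaluate $\lambda(\varpi_\theta(y))$, we use the explicit reciprocity law of Artin--Hasse and Iwasawa, as extended by Sen \cite{Sen} (see also \cite[Section~8.1]{Vos}). The case we need reads as follows. Let $K_0=\Q_p(\zeta_N)$, let $\alpha\in1+p\Z_p$, and let $G$ be a polynomial over the integers of $K_0$ such that $G(\xi_r)$ is a unit. Then the $p^r$-th Hilbert symbol of $\alpha$ and $G(\xi_r)$ in $K_r$ is $\xi_r$ raised to the power
\begin{equation}\label{eq:reciprocity}
\pm\frac{\log_p\alpha}{p^r}\,\Tr_{K_r/\Q_p}\frac{\xi_rG'(\xi_r)}{G(\xi_r)}.
\end{equation}
The sign depends only on the normalization of the symbol.

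Let $\mathfrak g(\chi^{-1})=\sum_j\chi^{-1}(j)\zeta_N^j$ be the Gauss sum. Up to normalization, the next formula is the first one in \cite[Theorem~1.3]{SW}.

\begin{prop}\label{value}
We have
\[
\lambda(\varpi_\theta(y))=\pm\frac{[K_0:\Q_p]}{\phi(N)}\Big(1-\frac1p\Big)\log_p(\ell^{p-1})\,\mathfrak g(\chi^{-1})\,L(0,\chi)\neq0 .
\]
\end{prop}

\begin{proof}
Put $f(x)=x/(x-1)$. By \eqref{eq:inertia}, $\lambda_r$ is unchanged by projection to the $\omega$-eigenspace of $(\Z/p\Z)^\times$. So Lemma~\ref{cycle} and \eqref{eq:reciprocity}, applied to $G(X)=1-\eta_r^jX$, give
\begin{equation}\label{eq:sum}
\lambda(\varpi_\theta(y))\equiv\pm\frac{\log_p(\ell^{p-1})}{\phi(N)\,p^r}\sum_{j\in(\Z/N\Z)^\times}\chi^{-1}(j)\Tr_{K_r/\Q_p}f(\eta_r^j\xi_r)\pmod{p^r}.
\end{equation}
The logarithmic derivative of $\prod_{\xi^n=1}(1-x\xi)=1-x^n$ yields $\sum_{\xi^n=1}f(x\xi)=nf(x^n)$. For $\eta$ of order $N$, it follows that
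\[
\Tr_{K_r/K_0}f(\eta\xi_r)=p^rf(\eta^{p^r})-p^{r-1}f(\eta^{p^{r-1}}).
\]
Put $\beta(\eta)=\sum_j\chi^{-1}(j)f(\eta^j)$. Since $\chi(p)=1$, we have $\beta(\eta^p)=\beta(\eta)$. Now $\Gal(K_0/\Q_p)$ is generated by $\eta\mapsto\eta^p$, and $\eta_r^{p^r}=\zeta_N$. So the sum in \eqref{eq:sum} equals
\[
[K_0:\Q_p]\,(p^r-p^{r-1})\,\beta(\zeta_N).
\]
Finally, $f(\eta)=1+\frac1N\sum_{n=1}^{N-1}n\eta^n$, and $\chi$ is primitive and non-trivial. Hence
\[
\beta(\zeta_N)=\mathfrak g(\chi^{-1})\cdot\frac1N\sum_{n=1}^{N-1}n\chi(n)=-\mathfrak g(\chi^{-1})L(0,\chi).
\]
This proves the formula modulo $p^r$ for every $r$. Its right-hand side is non-zero, because $\ell^{p-1}\in1+p\Z_p$ is different from $1$ and $\chi$ is primitive and odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the $\Lambda_{\theta,\p}$-linear maps
\[
P_\p\xrightarrow{\ \varpi_{\theta,\p}\ }S_{\theta,\p}\xrightarrow{\ \lambda_\p\ }k .
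\]
The composite is non-zero by Proposition~\ref{value}, hence bijective by Proposition~\ref{source}. The second map is injective by Proposition~\ref{target}. Therefore both maps are isomorphisms.
\end{proof}

\end{document}
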